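\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}

\title{The fundamental solution of general Hamilton-Jacobi equations\\ without Tonelli or uniform Lipschitz conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\partial_tu+H(x,u,\partial_xu)=0$ on a closed manifold. The Hamiltonian is locally Lipschitz and convex in $p$, and its characteristics are complete in a one-sided sense. We assume no strict convexity, no coercivity, and no growth condition in $u$ or $p$. We prove that the fundamental solution is given by a variational principle, that it is the lower semicontinuous envelope of the infimum over characteristics, and that it represents the unique lower semicontinuous solution of the Cauchy problem. The envelope can be omitted almost everywhere if $H$ is strictly convex or coercive, and everywhere if $H$ is superlinear. Among complete $C^1$ Hamiltonians, the formula holds exactly for the convex ones.
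\end{abstract}

\tableofcontents

\section{Introduction and main results}

Throughout, $M$ is a closed connected manifold with a fixed Riemannian metric, and $H(x,u,p)$ is a locally Lipschitz function on $T^*M\times\R$. Our subject is the relation between the Cauchy problem
\begin{equation}\label{hje}
\partial_tu+H(x,u,\partial_xu)=0,\qquad u(x,0)=\phi(x),
\end{equation}
and its characteristic system
\begin{equation}\label{ch}
\dot x=H_p,\qquad \dot p=-H_x-H_u\,p,\qquad \dot u=\langle p,H_p\rangle-H.
\end{equation}
Solutions of \eqref{ch} are called characteristics and are written $Z=(X,U,P)$. If $H$ is not $C^1$, a characteristic is a locally Lipschitz curve which satisfies \eqref{ch} almost everywhere, with $(H_x,H_u,H_p)$ replaced by an element of Clarke's generalized gradient $\partial H$. The Lagrangian is
\[
L(x,u,v)=\sup_p\{\langle p,v\rangle-H(x,u,p)\}\in(-\infty,+\infty].
\]

For Tonelli Hamiltonians independent of $u$, the viscosity solutions of Crandall and Lions \cite{CL} are described by action minimizing orbits. This is the basis of weak KAM theory \cite{F}. Wang and Yan \cite{WY2} extended the description to $C^2$ Hamiltonians depending on $u$, under the following conditions.
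\begin{itemize}
\item[\textbf{(H1)}] \textbf{Positive definiteness}: $H_{pp}>0$.
\item[\textbf{(H2)}] \textbf{Superlinearity}: $H/|p|\to+\infty$ as $|p|\to\infty$, uniformly for bounded $u$.
\item[\textbf{(H3)}] \textbf{Completeness}: every characteristic defined on a bounded interval has relatively compact range.
\item[\textbf{(H4)}] \textbf{Uniform Lipschitz continuity}: $|H(x,u,p)-H(x,u',p)|\le\lambda|u-u'|$.
\end{itemize}
Their main theorem says that the implicit equation
\begin{equation}\label{imp}
h(x,t)=u_0+\inf_{\gm(0)=x_0,\ \gm(t)=x}\int_0^tL\big(\gm(s),h(\gm(s),s),\dot\gm(s)\big)\,ds
\end{equation}
has a unique solution, the fundamental solution, and that this solution equals
\begin{equation}\label{m}
m_{x_0,u_0}(x,t):=\inf\{U(t):\ Z\text{ a characteristic},\ X(0)=x_0,\ U(0)=u_0,\ X(t)=x\}.
\end{equation}

Later work took two directions. In the first, (H1) and (H2) are kept. Condition (H4) was replaced by an Osgood condition in \cite{WY3}. Condition (H3) was removed, in the presence of (H4), by Wang, Wang and Yan \cite{WWY1,WWY2}, who take the infimum over Lipschitz curves. An equivalent approach through Herglotz' principle was developed in \cite{CCWY,CCJWY}. In the second direction, (H4) is kept and $H$ is only continuous, convex and coercive; see Ishii, Wang, Wang and Yan \cite{IWWY} and Ni, Wang and Yan \cite{NWY}. There the implicit formula survives, but characteristics are no longer available.

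Here we remove (H1), (H2) and (H4) simultaneously, weaken (H3), and keep the description by characteristics. Our only assumptions are the following.
\begin{itemize}
\item[\textbf{(A1)}] \textbf{Convexity}: $H(x,u,\cdot)$ is convex.
\item[\textbf{(A2)}] \textbf{One-sided completeness}: for finite $a<b$, a characteristic on $[a,b)$ with $U$ bounded above has relatively compact range, and so does a characteristic on $(a,b]$ with $U$ bounded below.
\end{itemize}
Condition (A2) follows from (H3). It also holds for every coercive convex $C^1$ Hamiltonian with (H4), so it covers the settings of \cite{WY2,WY3,WWY1}. It holds as well for degenerate and possibly incomplete Hamiltonians such as
\begin{equation}\label{sub}
a(x,u)\sum_{i=1}^k\langle p,Y_i(x)\rangle^2+\langle p,Y_0(x)\rangle+V(x,u),
\end{equation}
where the vector fields $Y_i$ and the functions $a>0$ and $V\le C(1+|u|)$ are $C^1$ and otherwise arbitrary. See Proposition \ref{suff}.

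In this generality $L$ is only lower semicontinuous, and its domain may depend on $u$. We therefore use Herglotz' principle with an inequality. A pair $(\gm,u)$ on $[a,b]$ is \emph{admissible} if $\gm$ is an absolutely continuous curve, $u$ is a bounded Borel function, and
\begin{equation}\label{adm}
u(s')-u(s)\ge\int_s^{s'}L(\gm,u,\dot\gm)\,d\tau\qquad(a\le s\le s'\le b).
\end{equation}
Thus $u$ may jump upwards. With the convention $\inf\emptyset=+\infty$, the \emph{fundamental solution} is
\begin{equation}\label{h}
h_{x_0,u_0}(x,t):=\inf\{u(t):\ (\gm,u)\text{ admissible},\ \gm(0)=x_0,\ u(0)\ge u_0,\ \gm(t)=x\}.
\end{equation}
We often drop the subscripts of $h$ and $m$. We write $D^-$ and $D^+$ for the Fr\'echet sub- and superdifferential. In $\liminf_{y\to x}$ the value $y=x$ is allowed.

\begin{Theorem}\label{main}
Assume (A1) and (A2), and let $x_0\in M$, $u_0\in\R$.
\begin{itemize}
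\item[I.] The function $h$ is lower semicontinuous from $M\times[0,\infty)$ to $(-\infty,+\infty]$. The infimum in \eqref{h} is attained whenever it is finite.
\item[II.] For all $x\in M$ and $t>0$,
\begin{equation}\label{env}
h(x,t)=\liminf_{y\to x}m(y,t).
\end{equation}
\item[III.] If $t>0$ and $p\in D^-h(\cdot,t)(x)$, there is a characteristic with $X(0)=x_0$, $U(0)=u_0$, $X(t)=x$, $P(t)=p$, and $U(s)=h(X(s),s)$ on $[0,t]$. In particular,
\[
h(x,t)=m(x,t)=u_0+\int_0^tL\big(X(s),h(X(s),s),\dot X(s)\big)\,ds.
\]
Such points $x$ are dense in $\{h(\cdot,t)<\infty\}$.
\end{itemize}
\end{Theorem}

The next theorem characterizes $h$ by the equation and represents the other solutions. Solutions are understood in the sense of Barron, Jensen and Frankowska \cite{BJ,Fr}; see Definition \ref{bj}.

\begin{Theorem}\label{cauchy}
Assume (A1) and (A2). For every lower semicontinuous $\phi:M\to(-\infty,+\infty]$, problem \eqref{hje} has exactly one lower semicontinuous solution. For $t>0$ it is given by
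\begin{equation}\label{rep}
u(x,t)=\inf_{\phi(y)<\infty}h_{y,\phi(y)}(x,t)=\liminf_{z\to x}\ \inf_{\phi(y)<\infty}m_{y,\phi(y)}(z,t).
\end{equation}
\end{Theorem}

The uniqueness theorems of \cite{BJ,Fr,G,IWWY} rest on quantitative conditions on $H$ for large $p$. Some condition is needed: Misztela \cite{Mi} found a time-dependent, locally Lipschitz, convex Hamiltonian for which uniqueness fails. Theorem \ref{cauchy} shows that a qualitative condition on the characteristics is enough.

We next describe what each of the discarded hypotheses adds.

\begin{Theorem}\label{exact}
Assume (A1) and (A2).
\begin{itemize}
\item[I.] Suppose that no function $H(x,u,\cdot)$ is affine on a whole line, as is the case if $H$ is strictly convex or coercive. Then $h=m$ almost everywhere in $M\times(0,\infty)$.
\item[II.] Suppose (H2). Then $h=m$ everywhere in $M\times(0,\infty)$, and \eqref{m} is attained whenever it is finite. If $h$ is finite for $t>0$, which is true under (H3) or (H4), then $h$ is the unique continuous solution of \eqref{imp} on $M\times(0,\infty)$. The infimum in \eqref{imp} is taken over Lipschitz curves with integrable integrand, and it is attained along a characteristic.
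\item[III.] Suppose (H4). Take the infimum in \eqref{imp} over the absolutely continuous curves with $\int L(\gm,0,\dot\gm)<\infty$. Then $h$ solves \eqref{imp}, and the infimum is attained whenever it is finite. Moreover, $h$ is the only solution that is bounded and Borel along each such curve issuing from $x_0$.
\end{itemize}
\end{Theorem}

One might hope that \eqref{imp} and $h=m$ hold word for word for every convex complete Hamiltonian, or at least that $h=m$ almost everywhere. Our last theorem shows that this is false, and that neither (A1) nor (A2) can be omitted.

\begin{Theorem}\label{sharp}
\begin{itemize}
\item[I.] If $H$ is $C^1$ and \eqref{env} holds for all $x_0,u_0,x$ and $t>0$, then $H$ satisfies (A1). Hence a complete $C^1$ Hamiltonian satisfies \eqref{env} for all data if and only if it is convex in $p$.
\item[II.] Formula \eqref{env} fails for some smooth $H$ satisfying (A1).
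\item[III.] There is a smooth coercive $H$ with (H1) and (H3) for which both \eqref{imp} and $h=m$ fail at a point where $h$ is finite.
\item[IV.] There is a smooth $H$ on $T^*\T^3$, independent of $u$ and satisfying (A1) and (H3), such that $\{h_{0,0}(\cdot,t)<\infty=m_{0,0}(\cdot,t)\}$ has positive measure for all $t$ in an interval.
\end{itemize}
\end{Theorem}

To prove Theorem \ref{main} we approximate $H$ from above by Hamiltonians covered by \cite{CCJWY}. The main point is Lemma \ref{window}, which turns (A2) into a bound for all admissible pairs, uniformly along the approximation. It replaces the Gronwall estimates based on (H4).

Several ideas have precedents. Completeness is used to control minimizers by Mather \cite{Ma}, and in \cite{WY3}. Approximation of convex Hamiltonians from above appears in \cite{Mi}. Subgradients are transported along Hamiltonian trajectories by Rockafellar and Wolenski \cite{RW} for fully convex problems. Rifford and Tr\'elat \cite{RT} use subdifferentiability to reach a dense set by normal sub-Riemannian geodesics. A converse related to Theorem \ref{sharp} I, for Hamiltonians $H(p)$ and smooth data, is due to Roos \cite{Ro}.

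\section{Preliminaries}

This section collects facts on semicontinuous solutions, characteristics and admissible pairs, and then recalls the Tonelli case.

\subsection{Semicontinuous solutions}

We use three standard facts of nonsmooth analysis; see \cite{CLSW}.
\begin{itemize}
\item[(F1)] One has $p\in D^-f(x)$ if and only if $f-\psi$ has a strict finite local minimum at $x$ for some $C^1$ function $\psi$ with $d\psi(x)=p$. If $f$ is lower semicontinuous and finite at $x$, there are $x_k\to x$ with $f(x_k)\to f(x)$ and $D^-f(x_k)\ne\emptyset$.
\item[(F2)] A real lower semicontinuous function whose subgradients are bounded by $C$ is locally $C$-Lipschitz.
\item[(F3)] Assume (A1). Let $w$ be locally Lipschitz with $\partial_tw+H(x,w,\partial_xw)\le0$ almost everywhere. Then the same inequality holds on the Clarke gradient of $w$, and hence on $D^+w$. Along a Lipschitz curve $\gm$, for almost every $s$ there is a covector $p$, bounded by the local Lipschitz constant of $w$, such that
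\[
\tfrac{d}{ds}w(\gm(s),s)\le\langle p,\dot\gm\rangle-H(\gm,w,p).
\]
\end{itemize}

\begin{Definition}\label{bj}
A lower semicontinuous $g:M\times[0,\infty)\to(-\infty,+\infty]$ is a \emph{lower semicontinuous solution} of \eqref{hje} if $q+H(x,g(x,t),p)=0$ whenever $t>0$ and $(p,q)\in D^-g(x,t)$, and
\begin{equation}\label{ic}
g(x,0)=\liminf_{y\to x,\ s\downarrow0}g(y,s)=\phi(x).
\end{equation}
\end{Definition}

Comparison needs no structure condition when one of the two functions is Lipschitz. We use this classical observation in the following form.

\begin{Lemma}\label{comp}
Let $F$ be locally Lipschitz on $T^*M\times\R$. Let $w:M\times[a,b]\to[-\infty,\infty)$ be such that $\max\{w,-A\}$ is Lipschitz for every $A$. Let $g$ be lower semicontinuous and bounded below on $M\times[a,b)$. Suppose that, for $a<t<b$,
\[
q+F(x,w,p)\le0\ \text{ on }D^+w,\qquad q+F(x,g,p)\ge0\ \text{ on }D^-g.
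\]
If $w\le g$ at $t=a$, then $w\le g$ on $M\times[a,b)$.
\end{Lemma}

\begin{proof}
Choose $A$ with $w\le A$ and $g\ge-A$. Let $R$ be a Lipschitz constant of $\max\{w,-A\}$, and let $\kappa$ exceed the Lipschitz constant of $F$ in $u$ on $\{|u|\le A,\ |p|\le R\}$. If the claim fails, then for small $\eta>0$ the function $e^{-\kappa t}(w-g)-\eta/(b-t)$ has a positive maximum at a point with $a<t<b$. Near this point $w$ is $R$-Lipschitz, so doubling the variables in a chart produces bounded gradients. In the limit we obtain $|p|\le R$ and $q,q'$ such that, at the maximum point,
\[
q+F(x,w,p)\le0\le q'+F(x,g,p),\qquad q-q'\ge\kappa(w-g).
\]
Hence $\kappa(w-g)\le F(x,g,p)-F(x,w,p)<\kappa(w-g)$, a contradiction.
\end{proof}

\subsection{Characteristics}

The right side of \eqref{ch} is an upper semicontinuous set-valued vector field with nonempty compact convex values. So a characteristic passes through every point \cite{AC}. Under (A1), the $p$-component of any element of $\partial H$ is a subgradient of $H(x,u,\cdot)$. Therefore every characteristic satisfies
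\begin{equation}\label{UL}
\dot U=L(X,U,\dot X)\quad\text{almost everywhere}.
\end{equation}
In particular $(X,U)$ is admissible, and $h\le m$.

We shall often reverse time. Put $\check H(x,u,p)=H(x,-u,-p)$. The map $(X,U,P)(s)\mapsto(X,-U,-P)(-s)$ exchanges the characteristics of $H$ and $\check H$. The map $(\gm,u)(s)\mapsto(\gm,-u)(-s)$ exchanges their admissible pairs. Each of (A1), (A2) and (H1)--(H4) is invariant under this \emph{reversal}.

\begin{Proposition}\label{suff}
Let $H$ be $C^1$ and satisfy (A1). Each of the following implies (A2).
\begin{itemize}
\item[(a)] $H$ is coercive in $p$ and satisfies (H4).
\item[(b)] $H(x,u,0)\le C(1+|u|)$ and, in a finite family of compact charts covering $M$,
\[
|H_x|+|H_u||p|\le C_R(1+|p|)\big(1+|H_p|+|\langle p,H_p\rangle-H|\big)\quad\text{for }|u|\le R.
\]
\end{itemize}
\end{Proposition}

Condition (b) is of the type used in \cite{G}, and it is satisfied by \eqref{sub}.

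\begin{proof}
By reversal it suffices to treat a characteristic on $[a,b)$ with $U$ bounded above. In both cases $\dot U\ge-H(X,U,0)\ge-C(1+|U|)$, so $U$ is bounded. In case (a), $\frac d{ds}H(Z)=-H_uH$. Thus $H(Z)$ is bounded, and so is $P$. In case (b), $\dot U=L\ge|\dot X|-C$, so $\dot U$ and $\dot X$ are integrable. Since $\frac d{ds}|P|\le C(1+|P|)(1+|\dot X|+|\dot U|)$, again $P$ is bounded.
\end{proof}

\subsection{Admissible pairs}

Admissible pairs can be restricted, translated in time and concatenated. They remain admissible if the final value of $u$ is raised. For a lower semicontinuous $\phi:M\to(-\infty,+\infty]$, put
\[
T_t\phi(x)=\inf\{u(t):\ (\gm,u)\text{ admissible on }[0,t],\ u(0)\ge\phi(\gm(0)),\ \gm(t)=x\}.
\]
Then $T_0\phi=\phi$. Also $h_{x_0,u_0}(\cdot,t)=T_t\delta_{x_0,u_0}$, where $\delta_{x_0,u_0}$ equals $u_0$ at $x_0$ and $+\infty$ elsewhere. We write $T\phi$ for the function $(x,t)\mapsto T_t\phi(x)$.

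\begin{Lemma}\label{gron}
Let $E$ be bounded and Borel on $[a,b]$. If $E(a)\le0$ and $E(s')-E(s)\le\kappa\int_s^{s'}|E|$ for all $s\le s'$, then $E\le0$.
\end{Lemma}

\begin{proof}
Given $s'$, let $s$ tend to the supremum of $\{s\le s':E(s)\le0\}$ within this set. This gives $E^+(s')\le\kappa\int_a^{s'}E^+$, and Gronwall's inequality applies.
\end{proof}

\begin{Lemma}\label{cpt}
Let $G_k$ be continuous Hamiltonians converging to $H$ locally uniformly. Let $(\gm_k,u_k)$ be admissible for $G_k$ on $[0,t_k]$, with $|u_k|\le B$ and $t_k\to t$. Then there is a pair $(\gm,u)$, admissible for $H$ on $[0,t]$, such that along a subsequence
\[
\gm_k(0)\to\gm(0),\quad u_k(0)\to u(0),\quad\gm_k(t_k)\to\gm(t),\quad\lim u_k(t_k)\ge u(t).
\]
\end{Lemma}

\begin{proof}
For every $R\ge0$, the Lagrangians of the $G_k$ are at least $R|v|-C_R$ when $|u|\le B$, with $C_R\ge0$ independent of $k$. Hence $u_k(s)+C_0s$ is nondecreasing, and for measurable $I\subset[0,t_k]$,
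\[
R\int_I|\dot\gm_k|\le2B+C_0t_k+C_R|I|.
\]
So the speeds are equi-integrable. This settles the case $t=0$.

If $t>0$, we rescale time and replace $G_k$ by $(t_k/t)G_k$, so that $t_k=t$. Along a subsequence, $\gm_k\to\gm$ uniformly and $\dot\gm_k\to\dot\gm$ weakly in $L^1$ in charts. By Helly's theorem we may also assume that $u_k\to u$ pointwise. Let $\gm([s,s'])$ lie in a chart, and let $p(\cdot)$ be bounded and measurable. We can pass to the limit in
\[
u_k(s')-u_k(s)\ge\int_s^{s'}\big(\langle p,\dot\gm_k\rangle-G_k(\gm_k,u_k,p)\big)\,d\tau.
\]
Now fix a dense sequence of covectors starting with $0$. Let $p(\tau)$ maximize $\langle p,\dot\gm\rangle-H(\gm,u,p)$ among its first $N$ terms. As $N\to\infty$, monotone convergence gives \eqref{adm}. A general interval is handled by subdivision.
\end{proof}

Suppose now that (H4) holds, so that $L(x,u,v)\le L(x,u',v)+\lambda|u-u'|$. We say that an absolutely continuous $\gm$ has \emph{finite action} if $\int L(\gm,0,\dot\gm)<\infty$. For such a curve, the problem
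\begin{equation}\label{ode}
\dot u=L(\gm,u,\dot\gm),\qquad u(0)=c
\end{equation}
has a unique global solution $u_\gm(\cdot\,;c)$, which is strictly increasing in $c$. If $(\gm,u)$ is admissible and $u(0)\ge c$, then $\gm$ has finite action, and $u\ge u_\gm(\cdot\,;c)$ by Lemma \ref{gron}. So under (H4),
\begin{equation}\label{herg}
T_t\phi(x)=\inf\{u_\gm(t;\phi(\gm(0))):\ \gm\text{ of finite action},\ \phi(\gm(0))<\infty,\ \gm(t)=x\}.
\end{equation}

\subsection{The Tonelli case}

We quote Herglotz' principle from \cite{CCJWY}, where manifolds are treated in Appendix C; see also \cite{CCWY}.

\begin{Proposition}\label{quoted}
Let $H$ be smooth and satisfy (H1), (H2) and (H4), and let $t>0$, $c\in\R$. Then $u_\gm(t;c)$ attains its minimum among the curves of finite action with given endpoints. Every minimizer $\gm$ is $C^2$, and $(\gm,u_\gm,L_v(\gm,u_\gm,\dot\gm))$ is a characteristic.
\end{Proposition}

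We call $\phi$ a \emph{basic datum} if $\phi\in C^1(M)$ or $\phi=\delta_{x_0,u_0}$. In the first case put $\Lambda_\phi=\{(x,\phi(x),d\phi(x)):x\in M\}$. In the second put $\Lambda_\phi=\{(x_0,u_0,p):p\in T^*_{x_0}M\}$.

\begin{Lemma}\label{ton}
Let $H$ be as in Proposition \ref{quoted} and let $\phi$ be a basic datum. Then $T\phi$ is lower semicontinuous. For every $x$ and $t>0$ there is a characteristic with
\[
Z(0)\in\Lambda_\phi,\quad X(t)=x,\quad U(t)=T_t\phi(x),\quad\big(P(t),-H(Z(t))\big)\in D^+(T\phi)(x,t).
\]
\end{Lemma}

\begin{proof}
Solutions of \eqref{ode} satisfy $\dot u\ge-C(1+|u|)$. On bounded time intervals they are therefore bounded in terms of a lower bound for the initial value and an upper bound for the final value. By \eqref{herg} and Lemma \ref{cpt}, $T\phi$ is lower semicontinuous and \eqref{herg} is attained. By Proposition \ref{quoted}, a minimizer gives a characteristic $Z$. We extend it slightly beyond $t$.

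Consider a variation $(\gm_\theta,u_\theta)$ of $(X,U)$ through solutions of $\dot u=L(\gm,u,\dot\gm)$. Since $\dot P=L_x+L_uP$, the function $\xi=\partial_\theta u_\theta-\langle P,\partial_\theta\gm_\theta\rangle$, evaluated at $\theta=0$, solves $\dot\xi=L_u\xi$.

If $\phi\in C^1$, vary the initial point, keep $\gm_\theta(t)=x$, and set $u_\theta(0)=\phi(\gm_\theta(0))$. Minimality gives $\xi(t)=0$. Hence $\xi(0)=0$, that is, $P(0)=d\phi(X(0))$.

Next, for either kind of datum, keep the initial point and value fixed, so that $\xi\equiv0$. Take a vector parameter $\theta$, with $\gm_\theta(s)=X(s)+\theta$ in a chart for $s$ near $t$. The $C^1$ function $(y,s)\mapsto u_{y-X(s)}(s)$ touches $T\phi$ from above at $(x,t)$. Its differential there is $(P,\dot U-\langle P,\dot X\rangle)=(P,-H)$.
\end{proof}

\section{Variational principle}

We now prove Theorem \ref{main}. Conditions (A1) and (A2) are assumed until the end of Section 5. There are four steps. We first approximate $H$ from above, and then bound characteristics and admissible pairs uniformly along the approximation. The third step attaches a characteristic to each subgradient. The fourth shows that this characteristic stays on the graph of $h$.

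\subsection{Approximation from above}

\begin{Lemma}\label{appr}
There are smooth Hamiltonians $H_j$ with the following properties.
\begin{itemize}
\item[(a)] Each $H_j$ satisfies (H1), (H2) and (H4), with a constant depending on $j$.
\item[(b)] $H_j(x,u,p)\ge H(x,u,p)$ for $|u|\le j$ and all $(x,p)$.
\item[(c)] $H_j\to H$ locally uniformly, and the $dH_j$ are locally uniformly bounded. If $z_j\to z$, every cluster point of $dH_j(z_j)$ lies in $\partial H(z)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $K_j=\{|u|\le j,\ |p|\le j\}$. Mollify $H$ in finitely many bundle charts, glue with a partition of unity on $M$, and add $1/j$. If the mollification radii tend to zero fast enough, we obtain smooth functions $F_j$ which are convex in $p$, satisfy (c), and satisfy $F_j\ge H$ on $K_{j+1}$.

Choose a smooth convex nondecreasing function $\Theta_j$ on $[0,\infty)$, equal to $\min_{K_j}F_j-1$ on $[0,j]$, such that
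\[
\Theta_j(|p|)\ge\max\{F_j,H\}(x,u,p)+1\qquad\text{for }|u|\le j+1,\ |p|\ge j+1.
\]
Let $\beta_j:\R\to[-j-1,j+1]$ be smooth, with bounded derivative, and equal to the identity on $[-j,j]$. Let $\omega$ be smooth and convex with $\omega(r)=|r|/2$ for $|r|\ge1$, and put $\mu(a,b)=(a+b)/2+\omega(a-b)$. Then $\mu$ is convex and nondecreasing in each variable. Moreover $\mu\ge\max\{a,b\}$, with equality when $|a-b|\ge1$. Define
\[
H_j(x,u,p)=\mu\big(F_j(x,\beta_j(u),p),\Theta_j(|p|)\big)+|p|^2/j.
\]
The first term is convex in $p$ and equals $\Theta_j(|p|)$ for $|p|\ge j+1$. This gives (a). Property (b) follows from $\mu\ge\max$. On $K_j$ we have $H_j=F_j+|p|^2/j$, which gives (c).
\end{proof}

We write $T^j$ for the operators associated with $H_j$. By (b), a pair admissible for $H$ is admissible for $H_j$ as soon as $j\ge\sup|u|$. The $\check H_j$ have properties (a)--(c) relative to $\check H$.

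Below, $(G_k)$ denotes either the constant sequence $H$ or a sequence $H_{j_k}$ with $j_k\to\infty$. By (c), characteristics of the $G_k$ lying in a fixed compact set are equi-Lipschitz. Their uniform limits are characteristics of $H$. This is immediate for $H\in C^1$, and in general it is the convergence theorem for convex differential inclusions \cite[Section 1.4]{AC}.

\subsection{A priori bounds}

Write $|Z|=|U|+|P|$.

\begin{Lemma}\label{kamke}
Let $Z_k$ be characteristics of $G_k$ on $[0,t_k]$, with $t_k$ bounded. Suppose that either the $Z_k(0)$ are bounded and the $U_k$ are uniformly bounded above, or the $Z_k(t_k)$ are bounded and the $U_k$ are uniformly bounded below. Then the $Z_k$ are uniformly bounded. Under (H3), the assumption on $U_k$ is not needed.
\end{Lemma}

\begin{proof}
By reversal it suffices to treat the first case. Suppose $\max|Z_k|\to\infty$ along a subsequence. For an integer $R>\sup_k|Z_k(0)|$ and large $k$, let $s_k^R$ be the first time at which $|Z_k|=R$. By a diagonal argument we may assume that, for every $R$, $s_k^R\to s^R$ and the stopped curves $Z_k(\min\{s,s_k^R\})$ converge uniformly.

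Speeds are bounded on compact sets, so $s^R$ is strictly increasing in $R$. It has a finite limit $b$. The limit curves define a characteristic $Z$ of $H$ on $[0,b)$ with $U$ bounded above and $|Z(s^R)|=R$. This contradicts (A2). Without the bound on $U$, it still contradicts (H3).
\end{proof}

\begin{Lemma}\label{window}
For $A,T>0$ there are $B$ and $j_0$ with the following property. Let $(\gm,u)$ be admissible on $[a,b]$, where $b-a\le T$, either for $H$ or for some $H_j$ with $j\ge j_0$. Then
\[
u(a)\ge-A\ \Longrightarrow\ \inf u\ge-B,\qquad\qquad u(b)\le A\ \Longrightarrow\ \sup u\le B.
\]
\end{Lemma}

\begin{proof}
By reversal and Lemma \ref{appr}(b), it suffices to prove the first implication for the $H_j$. Suppose it fails. Then for each integer $k>A$ there are $j_k\ge k$ and an admissible pair for $H_{j_k}$, of duration at most $T$, which starts at a level $\ge-A$ and ends at a level $\le-k$. Let $\tau_k$ be the infimum of the durations of such pairs. Choose one of duration $t_k<\tau_k+1/k$.

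Apply Lemma \ref{ton} to $H_{j_k}$ and the constant datum $-A$. We get a characteristic $Z_k$ of $H_{j_k}$ with
\[
U_k(0)=-A,\qquad P_k(0)=0,\qquad U_k(t_k)\le-k.
\]
If $U_k(s)\ge-A$, then $(X_k,U_k)$ restricted to $[s,t_k]$ is one of the pairs defining $\tau_k$. Hence $s<1/k$. On the other hand, speeds are bounded on compact sets, so for large $k$ we have $|Z_k(s)|\le A+1$ when $s\le1/k$. Thus the $U_k$ are uniformly bounded above. By Lemma \ref{kamke} the $Z_k$ are uniformly bounded, which contradicts $U_k(t_k)\le-k$.
\end{proof}

\begin{Lemma}\label{value}
Let $\phi:M\to(-\infty,+\infty]$ be lower semicontinuous.
\begin{itemize}
\item[(a)] $T\phi$ is lower semicontinuous, is bounded below on bounded time intervals, and satisfies \eqref{ic}. The infimum defining it is attained whenever it is finite.
\item[(b)] For each $(x,t)$ we have $T^j_t\phi(x)\le T_t\phi(x)$ for large $j$. If $j_k\to\infty$ and $(x_k,t_k)\to(x,t)$, then $\liminf T^{j_k}_{t_k}\phi(x_k)\ge T_t\phi(x)$.
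\item[(c)] $T_t\phi=\sup\{T_t\psi:\ \psi\in C^1(M),\ \psi\le\phi\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The lower bound comes from Lemma \ref{window}. Let $\phi_k$ be a nondecreasing sequence of lower semicontinuous functions with limit $\phi$. Let $(\gm_k,u_k)$ be admissible for $G_k$ on $[0,t_k]$, with
\[
u_k(0)\ge\phi_k(\gm_k(0)),\qquad(\gm_k(t_k),t_k)\to(x,t),\qquad u_k(t_k)\to c<\infty.
\]
By Lemma \ref{window} the $u_k$ are uniformly bounded. Lemma \ref{cpt} gives a pair admissible for $H$ with $\gm(t)=x$, $u(t)\le c$, and $u(0)\ge\phi_i(\gm(0))$ for every $i$. Hence $u(0)\ge\phi(\gm(0))$.

Taking $G_k=H$ and $\phi_k=\phi$ gives lower semicontinuity and attainment. Taking $G_k=H_{j_k}$ gives the second claim of (b). Taking $G_k=H$ and $\phi_k\in C^1$ gives (c). The first claim of (b) holds because a minimizing pair is admissible for $H_j$ when $j$ is large. Finally, \eqref{ic} follows from lower semicontinuity and, when $\phi(x)<\infty$, from the existence of a characteristic through $(x,\phi(x),0)$.
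\end{proof}

This proves Theorem \ref{main} I.

\subsection{Subgradients and characteristics}

\begin{Lemma}\label{key}
Let $\phi$ be a basic datum, $w=T\phi$ and $t>0$.
\begin{itemize}
\item[(a)] If $p\in D^-w(\cdot,t)(x)$, there is a characteristic with $Z(0)\in\Lambda_\phi$ and $Z(t)=(x,w(x,t),p)$.
\item[(b)] If $(p,q)\in D^-w(x,t)$, then $q+H(x,w(x,t),p)=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $w_j=T^j\phi$. Choose $\psi\in C^1$ with $d\psi(x)=p$, such that $x$ is the only minimum point of $w(\cdot,t)-\psi$ on a closed ball around $x$. Let $x_j$ minimize $w_j(\cdot,t)-\psi$ on that ball. By Lemma \ref{value}(b), $x_j\to x$ and $w_j(x_j,t)\to w(x,t)$.

Let $Z_j$ be the characteristic of $H_j$ given by Lemma \ref{ton} at $(x_j,t)$. For large $j$, the function $w_j(\cdot,t)$ has the subgradient $d\psi(x_j)$ and the supergradient $P_j(t)$ at $x_j$. They must coincide, so $Z_j(t)\to(x,w(x,t),p)$. The $U_j$ are uniformly bounded below by Lemma \ref{window}. Hence the $Z_j$ are uniformly bounded by Lemma \ref{kamke}. A subsequence converges to the required characteristic.

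(b) Repeat the argument with a test function of $(x,t)$. At the approximating minimum points $(x_j,t_j)$, its differential equals $(P_j(t_j),-H_j(Z_j(t_j)))$. Let $j\to\infty$.
\end{proof}

We can now prove Theorem \ref{main} II. Since $h\le m$ and $h$ is lower semicontinuous, $h(x,t)\le\liminf_{y\to x}m(y,t)$. If $h(x,t)<\infty$, (F1) gives points $x_k\to x$ at which $h(\cdot,t)$ has a subgradient, with $h(x_k,t)\to h(x,t)$. By Lemma \ref{key}(a), $m(x_k,t)=h(x_k,t)$. This proves \eqref{env}.

Lemmas \ref{value}(a) and \ref{key}(b) also show that $h$ is a lower semicontinuous solution with datum $\delta_{x_0,u_0}$.

\subsection{Backward barriers and calibration}

\begin{Lemma}\label{lip}
If $\psi\in C^1(M)$, then $\min\{T\psi,A\}$ is Lipschitz on $M\times[0,t_0]$ for all $A$ and $t_0$.
\end{Lemma}

\begin{proof}
Let $f=\min\{T\psi,A\}$, and let $(p,q)\in D^-f(x,t)$ with $0<t<t_0+1$. If $f(x,t)=A$, then $(p,q)=0$. Otherwise $(p,q)\in D^-(T\psi)(x,t)$. By Lemma \ref{key}, $(x,f(x,t),p)$ is then the endpoint of a characteristic starting in the compact set $\Lambda_\psi$, and $q=-H$ there. These characteristics have $U$ bounded above by Lemma \ref{window}, so they are uniformly bounded by Lemma \ref{kamke}. By (F2), $f$ is Lipschitz on $M\times(0,t_0]$. By \eqref{ic}, its continuous extension to $t=0$ is $f(\cdot,0)$.
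\end{proof}

Given $t>0$ and $\psi\in C^1(M)$, define
\[
S(y,s)=-\check T_{t-s}(-\psi)(y)\qquad(0\le s\le t),
\]
where $\check T$ is associated with $\check H$. By reversal,
\begin{equation}\label{S}
S(y,s)=\sup\{u(s):\ (\gm,u)\text{ admissible on }[s,t],\ \gm(s)=y,\ u(t)\le\psi(\gm(t))\}.
\end{equation}
Apply Lemmas \ref{lip} and \ref{key} to $\check H$. They show that $\max\{S,-A\}$ is Lipschitz for every $A$, and that
\begin{equation}\label{Seq}
q+H(y,S,p)=0\quad\text{on }D^+S\quad\text{for }0<s<t.
\end{equation}

\begin{Lemma}\label{bar}
If $g$ is a lower semicontinuous solution and $\psi\le g(\cdot,t)$, then $S\le g$ on $M\times[0,t]$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{comp} with $F=-H$ to $S(y,t-r)$ and $g(y,t-r)$, for $0\le r<t$. This gives $S\le g$ for $s>0$. The case $s=0$ follows from \eqref{ic} and the continuity of $\max\{S,-A\}$.
\end{proof}

It remains to prove Theorem \ref{main} III. Let $p\in D^-h(\cdot,t)(x)$, and take $Z$ from Lemma \ref{key}(a). Since $h(\cdot,t)$ is bounded below, there is $\psi\in C^1(M)$ with $\psi\le h(\cdot,t)$ and equality at $x$. By \eqref{S} and Lemma \ref{bar},
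\[
h(X(s),s)\le U(s)\le S(X(s),s)\le h(X(s),s).
\]
The integral identity now follows from \eqref{UL}, and density follows from (F1). Theorem \ref{main} is proved.

\section{Representation of the solution}

This section proves Theorem \ref{cauchy}.

\subsection{Existence and the formula}

Let $u=T\phi$. The first equality in \eqref{rep} follows from the definitions. By Lemma \ref{value}(a), $u$ is lower semicontinuous and satisfies \eqref{ic}. Moreover, if $u(x,t)<\infty$, there is $y$ such that $h_{y,\phi(y)}\ge u$ with equality at $(x,t)$. Thus $D^-u(x,t)\subset D^-h_{y,\phi(y)}(x,t)$, and $u$ is a solution by Lemma \ref{key}(b).

The last expression in \eqref{rep} is at least $u(x,t)$, because $m\ge h$ and $u$ is lower semicontinuous. It is at most $u(x,t)$ by \eqref{env}, applied to the same $y$.

\subsection{Uniqueness}

Let $g_1$ and $g_2$ be solutions with datum $\phi$. Fix $t>0$ and $\psi\in C^1(M)$ with $\psi\le g_1(\cdot,t)$, and let $S$ be given by \eqref{S}. By Lemma \ref{bar}, $S(\cdot,0)\le\phi$.

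Choose $C\ge1$ with $H(y,c,d\psi(y))\le C$ whenever $|c-\psi(y)|\le1$. Extend $S$ by
\[
S(y,s)=\psi(y)-C(s-t)\qquad(t\le s\le t+1/C).
\]
On the open set where it is finite, the extension is locally Lipschitz. By \eqref{Seq} it satisfies $\partial_sS+H(y,S,\partial_yS)\le0$ almost everywhere there. By (F3), the inequality holds on $D^+S$. Lemma \ref{comp} with $F=H$ now gives $S\le g_2$ for $s<t+1/C$. In particular $\psi\le g_2(\cdot,t)$.

Taking the supremum over $\psi$ gives $g_1\le g_2$, and by symmetry $g_1=g_2$. Theorem \ref{cauchy} is proved.

\section{The exact formula and the implicit equation}

We prove the three parts of Theorem \ref{exact} in turn.

\subsection{Equality almost everywhere}

We use a theorem of Chabrillac and Crouzeix \cite{CC}: a real function on $\R^d$ which is nondecreasing in each variable is Fr\'echet differentiable almost everywhere. It applies to functions on a box, by composing with the projection onto the box.

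Fix $(\bar x,\bar u)$ and work in a chart. If the domain of $L(\bar x,\bar u,\cdot)$ lay in a hyperplane $\{\langle e,v\rangle=c\}$, then $H(\bar x,\bar u,\cdot)$ would be affine in the direction $e$. So this convex domain has an interior point $\bar v$, and $H(\bar x,\bar u,p)-\langle p,\bar v\rangle$ is coercive. Hence, for some $R$,
\[
H(x,u,p)-\langle p,v\rangle>H(x,u,0)\qquad\text{for all }|p|=R
\]
holds at $(\bar x,\bar u,\bar v)$. By continuity it holds nearby. There, by convexity, the supremum defining $L$ is attained in $\{|p|\le R\}$. So $L\le C$ on a neighbourhood $O\times[\bar u-2\eps,\bar u+2\eps]\times V$ of $(\bar x,\bar u,\bar v)$, with $C>0$.

Put $f=\max\{\bar u-\eps,\min\{h,\bar u+\eps\}\}$. Let $v\in V$ and $0\le\tau\le\eps/C$, and suppose the segment $[y,y+\tau v]$ lies in $O$. Then
\[
f(y+\tau v,s+\tau)\le f(y,s)+C\tau.
\]
This is trivial if $f(y,s)=\bar u+\eps$. Otherwise $h(y,s)\le f(y,s)$, and we can prolong a minimizer for $h(y,s)$ by the admissible pair $\sigma\mapsto(y+\sigma v,f(y,s)+C\sigma)$.

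Thus $Cs-f$ is nondecreasing in the directions $(v,1)$, $v\in V$, and these directions contain a basis. So $f$ is differentiable almost everywhere in $O\times(0,\infty)$. Near a point of differentiability where $|h-\bar u|<\eps$, we have $h=f$. Countably many sets $O\times(\bar u-\eps,\bar u+\eps)$ cover $M\times\R$. Therefore $h$ is differentiable at almost every point where it is finite, and $h=m$ there by Theorem \ref{main} III. Where $h=\infty$, also $m=\infty$. This proves part I.

\subsection{Superlinear Hamiltonians}

Assume (H2). Then $L$ is finite and locally Lipschitz.

\begin{Lemma}\label{sup1}
For $t>0$ we have $h=m$, and \eqref{m} is attained whenever it is finite. For every $A$, the function $\min\{h,A\}$ is locally Lipschitz on $M\times(0,\infty)$.
\end{Lemma}

\begin{proof}
Consider the characteristics issuing from $(x_0,u_0)$, defined on $[0,t]$ with $\delta\le t\le1/\delta$, and satisfying $U(t)\le A$. By Lemma \ref{window}, $|U|\le B$. So at some time $L(X,U,\dot X)=\dot U\le2B/\delta$. At that time $|\dot X|\le C$, and $H(Z)=\langle P,\dot X\rangle-\dot U\le C|P|+C$. By (H2), $P$ is bounded at that time. Lemma \ref{kamke}, applied in both directions, bounds all these characteristics uniformly.

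Hence the characteristics realizing the lower limit in \eqref{env} have a convergent subsequence. This proves the first assertion. The second follows from Lemma \ref{key} and (F2), as in Lemma \ref{lip}.
\end{proof}

\begin{Lemma}\label{sup2}
Under (H3) or (H4), $h$ is finite on $M\times(0,\infty)$.
\end{Lemma}

\begin{proof}
Under (H4) this follows from \eqref{herg}. Assume (H3). Let $h(y,s)<\infty$ with $s>0$. Suppose that some admissible pair on $[0,\tau]$, at whatever level, joins $y$ to $z$. We claim that $h(z,s+\tau)<\infty$.

Suppose not. By Lemma \ref{sup1}, $h(\cdot,s)\le A$ on a closed coordinate ball $V$ centred at $y$. For $c\in\R$ put
\[
f_c(y')=\check T_\tau\delta_{z,-c}(y')=\inf\{-u(0):\ \gm(0)=y',\ \gm(\tau)=z,\ u(\tau)\le c\},
\]
where the infimum is over admissible pairs. For large $c$, $f_c(y)$ is bounded above independently of $c$. Also $f_c\ge-A$ on $V$, since otherwise concatenation would give $h(z,s+\tau)\le c$. So there is $\kappa$, independent of $c$, such that $f_c+\kappa|\cdot-y|^2$ attains its minimum over $V$ at an interior point. At that point the value of $f_c$ and one of its subgradients are bounded independently of $c$. Lemma \ref{key}(a) then gives characteristics of $\check H$ on $[0,\tau]$ which start at level $-c$ and end in a fixed compact set. As $c\to\infty$, this contradicts Lemma \ref{kamke} under (H3). The claim is proved.

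Now join $x_0$ to $x$ by a geodesic $\gm$ on $[0,t]$. Choose $C\ge1$ with $L(\gm,u,\dot\gm)\le C$ for $|u-u_0|\le1$. On any subinterval $[a,b]$ of length at most $1/C$, the pair $(\gm(s),u_0+C(s-a))$ is admissible. So $h(\gm(s),s)$ is finite for small $s$. Finitely many applications of the claim give $h(x,t)<\infty$.
\end{proof}

\begin{Lemma}\label{sup3}
If $h$ is finite for $t>0$, it is the unique continuous solution of \eqref{imp}, in the sense of Theorem \ref{exact} II. The infimum is attained along a characteristic.
\end{Lemma}

\begin{proof}
\emph{Existence.} Let $\gm$ be a Lipschitz curve issuing from $x_0$. For suitable $C$ and small $s$, the pair $(\gm,u_0+Cs)$ is admissible. Together with lower semicontinuity, this gives $h(\gm(s),s)\to u_0$ as $s\downarrow0$. By (F3), $\frac d{ds}h(\gm(s),s)\le L(\gm,h,\dot\gm)$ almost everywhere. This proves ``$\le$'' in \eqref{imp}.

Let $Z$ attain $m(x,t)$. Suppose $h(X(s),s)<U(s)$ for some $s$. Solve $\dot u=L(X,u,\dot X)$ on $[s,t]$, starting slightly below $U(s)$. The solution ends below $U(t)=h(x,t)$, which is impossible. So $U(s)=h(X(s),s)$, and $X$ gives equality in \eqref{imp}.

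\emph{Uniqueness.} Let $g$ be a continuous solution. By concatenation, along every Lipschitz curve,
\begin{equation}\label{dpp}
g(\gm(s'),s')-g(\gm(s),s)\le\int_s^{s'}L(\gm,g(\gm,\tau),\dot\gm)\,d\tau\qquad(0<s<s').
\end{equation}

We first show that $g\le h$. Since $g$ is finite, some Lipschitz curve $\gm_0$ from $x_0$ has an integrable integrand. Along it, $\limsup_{s\downarrow0}g(\gm_0(s),s)\le u_0$. Let $\gm_\eps$ follow a shortest geodesic from $\gm_0(\eps)$ to $X(2\eps)$ on $[\eps,2\eps]$, and follow $X$ on $[2\eps,t]$. These curves are equi-Lipschitz. Let $u_\eps$ solve
\[
\dot u=L(\gm_\eps,u,\dot\gm_\eps),\qquad u(\eps)=\max\{u_0,g(\gm_0(\eps),\eps)\}.
\]
Then $u_\eps(2\eps)\to u_0$. By continuous dependence, $u_\eps$ exists up to time $t$ for small $\eps$, and $u_\eps(t)\to U(t)$. By \eqref{dpp} and Lemma \ref{gron}, $g(x,t)\le u_\eps(t)$. Hence $g\le h$.

For the converse, let $\psi\in C^1(M)$ with $\psi(x_0)\le u_0$, and put $w=T\psi$. Since $w\le h$, it is finite. By Lemma \ref{lip} it is continuous, hence bounded, hence Lipschitz on $M\times[0,t]$. Let $\gm$ attain the infimum for $g(x,t)$ up to $\eps\le1$. Put
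\[
y(s)=g(\gm(s),s),\qquad z(s)=u_0+\int_0^sL(\gm,y,\dot\gm)\,d\tau.
\]
By \eqref{imp} and \eqref{dpp},
\begin{equation}\label{yz}
z-\eps\le y\le z\qquad\text{on }(0,t].
\end{equation}
Let $E(s)=w(\gm(s),s)-z(s)$, so that $E(0)\le0$. By (F3) and Fenchel's inequality, almost everywhere on $\{|E|\le1\}$,
\[
\dot E\le H(\gm,y,p)-H(\gm,w,p)\le\kappa(|E|+\eps).
\]
Here $p$ is bounded by the Lipschitz constant of $w$, so $\kappa$ does not depend on $\gm$ or $\eps$. For small $\eps$ it follows that $E(t)\le\eps(e^{\kappa t}-1)$. Letting $\eps\to0$ gives $w(x,t)\le g(x,t)$. By Lemma \ref{value}(c), $h\le g$.
\end{proof}

Lemmas \ref{sup1}--\ref{sup3} prove part II.

\subsection{Uniformly Lipschitz Hamiltonians}

Assume (H4). Let $\gm$ be a curve of finite action issuing from $x_0$, and put $y(s)=h(\gm(s),s)$. This function is lower semicontinuous, bounded below, and at most $u_\gm(\cdot\,;u_0)$. Let $y_s$ solve $\dot u=L(\gm,u,\dot\gm)$ on $[s,t]$ with $y_s(s)=y(s)$. Then $y\le y_s$ on $[s,t]$, and $|\dot y_s|\le f$ for one integrable function $f$. So $y(s)-\int_0^sf$ is nonincreasing, and $y$ is continuous outside a countable set. For any partition $(s_i)$ of $[0,t]$,
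\[
y(t)-u_0\le\sum_i\int_{s_i}^{s_{i+1}}L(\gm,y_{s_i},\dot\gm)\,d\tau.
\]
As the mesh tends to zero, dominated convergence gives ``$\le$'' in \eqref{imp}.

If $\gm$ attains \eqref{herg}, then $y=u_\gm(\cdot\,;u_0)$. Indeed, $y(s)<u_\gm(s;u_0)$ would give $y(t)\le y_s(t)<u_\gm(t;u_0)=y(t)$. So $\gm$ gives equality in \eqref{imp}. If no curve of finite action joins $x_0$ to $x$, both sides are $+\infty$.

Let $g$ be another solution in the stated class, and set $g(x_0,0)=u_0$. Along curves of finite action from $x_0$, inequality \eqref{dpp} holds for $0\le s<s'$. By Lemma \ref{gron}, $g(\gm(t),t)\le u_\gm(t;u_0)$, so $g\le h$. If $\gm$ attains the infimum for $g(x,t)$ up to $\eps$, then \eqref{yz} holds. Hence $|\dot z-L(\gm,z,\dot\gm)|\le\lambda\eps$, and Gronwall's inequality gives $g(x,t)\ge u_\gm(t;u_0)-\eps e^{\lambda t}$. So $g\ge h$. Theorem \ref{exact} is proved.

\section{Sharpness}

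This section proves Theorem \ref{sharp}.

\subsection{Necessity of convexity}

Suppose that $H\in C^1$ and that $H_0=H(x_0,u_0,\cdot)$ is not convex. Then there are $p_0,p_1$ with
\[
\eta:=H_0(p_0)+\langle p_1-p_0,H_0'(p_0)\rangle-H_0(p_1)>0.
\]
Choose smooth functions $\psi,\sigma$ on $M$ with $\psi(x_0)=u_0$, $d\psi(x_0)=p_1$ and $0<\sigma-H(x,\psi,d\psi)<\eta$. For small $t$, the function $W=\psi-t\sigma$ satisfies $\partial_tW+H(x,W,\partial_xW)\le0$.

Let $(\gm,u)$ be admissible, with $\gm(0)=x_0$ and $u(0)\ge u_0$. Put $E(s)=W(\gm(s),s)-u(s)$. By Fenchel's inequality,
\[
E(s')-E(s)\le\int_s^{s'}\big(H(\gm,u,\partial_xW)-H(\gm,W,\partial_xW)\big)\,d\tau\le\kappa\int_s^{s'}|E|,
\]
with $\kappa$ depending on the pair. By Lemma \ref{gron}, $h\ge W$ for small $t$.

Along a characteristic from $(x_0,u_0,p_0)$, the derivative of $U(t)-W(X(t),t)$ at $t=0$ equals $\sigma(x_0)-H_0(p_1)-\eta<0$. So $m(X(t),t)<h(X(t),t)$ for small $t>0$, contrary to \eqref{env}. This proves part I.

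\subsection{Two examples on the circle}

Let $M=\R/2\pi\Z$, $x_0=0$, $u_0=0$ and $0<t<\pi$.

For $H=p\sin u$, every characteristic from $(0,0)$ has $U\equiv0$ and $X\equiv0$. So $m(\cdot,t)=\infty$ near $x=t$. But the pair $(\gm(s),u(s))=(s,\pi/2)$ is admissible, so $h(t,t)\le\pi/2$. This proves part II.

Next let
\[
H=\sqrt{1+p^2}-\cos^2u\,\log\big(1+\sqrt{1+p^2}\big).
\]
This Hamiltonian is coercive and satisfies (H1). It is complete, because $|\dot P|\le|P|\log(2+|P|)$ and $\dot U$ is bounded when $P$ is. Since $|H_p|<1$, we have $m(t,t)=\infty$.

The Lagrangian is infinite for $|v|>1$. For $v=1$, it equals $0$ if $\cos u=0$ and $+\infty$ otherwise. So the only available curve from $0$ to $t$ in time $t$ is $\gm(s)=s$. Along it, an admissible $u$ is nondecreasing, with $\cos u=0$ almost everywhere. Hence $h(s,s)=\pi/2$ for $0<s\le t$. The right side of \eqref{imp} at $(t,t)$ is therefore $0$, while the left side is $\pi/2$. This proves part III.

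\subsection{A set of positive measure missed by all characteristics}

We grow a tree in infinitely many stages, so that it accumulates on a set of positive area. Each characteristic will take part in only finitely many stages.

For a compact planar set $D$ and a vector field $b$ with flow $\varphi^\tau$, put $D^b=\bigcup_{0\le\tau\le1}\varphi^\tau(D)$. An open rectangle $W$ is \emph{of type $(a,c)$ and $\delta$-attached to $D$} if, in suitable orthonormal coordinates,
\[
W=(-a,a)\times(0,c),\qquad D\cap\overline W\subset\{x_2\le\delta\},\qquad D\cap W\cap\{x_1=0\}\ne\emptyset.
\]

\begin{Lemma}\label{rect}
Given $a,c>0$ and $0<\eta\le1/4$, there is $\delta>0$ with the following property. Let $D$ be compact and equal to the closure of its interior. Let $W$ be of type $(a,c)$ and $\delta$-attached to $D$, and let $\delta'>0$. Then there are a smooth field $b$ with compact support in $W$ and $|b|\le c$, and two disjoint rectangles $W^\pm$ with closures in $W\setminus D$, such that:
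\begin{itemize}
\item[(a)] $W^\pm$ are of type $((1-\eta)c/2,(1-\eta)a)$ and $\delta'$-attached to $D^b$;
\item[(b)] $\|d\varphi^{-\tau}\|\le1+\eta$ on $W^\pm$ for all $\tau\ge0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Choose $\mu>0$ with $(1+6\mu a)^2\le1+\eta$. Then choose $\delta<\eta c/2$ with $\sqrt{\delta/\mu}<\eta a/4$. The function $x_2-\mu x_1^2$ has a positive maximum $\nu$ on $D\cap\overline W$. It is attained at a point $z\in W$ with $|z_1|<\eta a/4$. Put
\[
y=x_2-\nu-\mu x_1^2-\mu(x_1-z_1)^2.
\]
Then $y(z)=0$, and $y\le-\mu(x_1-z_1)^2$ on $D\cap\overline W$.

Take $0<\sigma<\nu/2$ with $\sqrt{2\sigma/\mu}<\min\{\delta'/2,\eta a/4\}$. Let $g$ be smooth and nondecreasing, with $g=0$ on $(-\infty,-2\sigma]$ and $g=c$ on $[-\sigma,\infty)$. Let $\beta:\overline W\to[0,1]$ be smooth, vanish near the top and lateral sides, and equal $1$ on
\[
W_0=\{|x_1|\le(1-\eta/4)a,\ \ 0\le x_2\le(1-\eta/4)c\}.
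\]
Define $b=\beta\,g(y)\,\partial_{x_2}$ in $W$, and $b=0$ elsewhere. The flow is vertical. The only points of $D$ that move satisfy $|x_1-z_1|\le\sqrt{2\sigma/\mu}$.

Near $z$ there is an interior point $\zeta$ of $D$ with $y(\zeta)>-\sigma$, and $|\zeta_1|<\eta a/2$. Points near $\zeta$ rise with speed $c$ while they are in $W_0$. So $D^b$ contains a neighbourhood of $(\zeta_1,c/2)$. Put
\[
W^\pm=\{0<\pm(x_1-\zeta_1)<(1-\eta)a,\ \ |x_2-c/2|<(1-\eta)c/2\}.
\]
The closures of these rectangles lie in the interior of $W_0$ and miss $D$. They meet $D^b$ only in $\{|x_1-\zeta_1|\le\delta'\}$. This gives (a).

Backward orbits from $W^\pm$ stay in $W_0$. In the coordinates $(x_1,y)$ they solve $\dot x_1=0$, $\dot y=-g(y)$, and the differential of this flow has norm at most $1$. The change of coordinates and its inverse have differentials of norm at most $1+6\mu a$. This gives (b).
\end{proof}

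Let $\T=\R/10\Z$; we work in $\T^2$. For $k\ge2$ put $\eta_k=2^{-k}$. Starting from $(a_2,c_2)=(1,1)$, define the types $(a_k,c_k)$ by the rule in (a), and let $\delta_k$ be given by Lemma \ref{rect}. Note that $a_k,c_k\le C2^{-k/2}$.

Let $D_0=\{0\}$ and $D_{k+1}=D_k^{b_k}$. Take the constant fields $b_0=(2,0)$ and $b_1=(0,\delta_2)$. Then $D_2=[0,2]\times[0,\delta_2]$, and $V_2=(0,2)\times(0,1)$ is $\delta_2$-attached to it. Inductively, apply Lemma \ref{rect} with $\delta'=\delta_{k+1}$ in each rectangle of $V_k$. Let $b_k$ be the sum of the resulting fields, and let $V_{k+1}$ be the union of the new rectangles. For $k\ge2$, each $D_k$ is the closure of its interior, so the induction continues.

The set $K=\bigcap_kV_k$ has area $2\prod_{k\ge2}(1-\eta_k)^2>0$. It is disjoint from $\bigcup_kD_k$. It lies in the closure of $\bigcup_kD_k$, because every rectangle of $V_k$ meets $D_k$.

We now define the Hamiltonian. Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,1]$ and $\theta(s)=s-2$ for $s\ge3$. Put $\eps_k=2^{-k/4}$ and
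\[
Q_k(x,p)=\eps_k\,\theta\big(\langle p,b_k(x)\rangle/\eps_k\big).
\]
Since $|b_k|\le C2^{-k/2}$, the function $Q_k$ vanishes for $|p|\le2^{k/4}/C$. Let $\chi_k\ge0$ be smooth, with integral $1$ and support in $(1-2^{-k},1-2^{-k-1})$. Let $\omega:\T\to[0,1/2]$ be smooth and positive exactly on $(2,8)$. For $(x,r)\in\T^2\times\T$, with momenta $(p,\rho)$, put
\[
H=\rho+\omega(r)\sqrt{1+\rho^2}+\sum_{k\ge0}\chi_k(r)Q_k(x,p).
\]
The sum is locally finite. So $H$ is smooth and convex in $(p,\rho)$.

\emph{The flow is complete.} The variable $r$ is a clock: $1/2\le\dot r\le3/2$, and $\dot r=1$ outside $(2,8)$. The pair $(x,p)$ changes only while $r$ crosses the support of some $\chi_k$; call this stage $k$. During stage $k$, the quantity $\langle p,b_k\rangle$ is constant. So the stage applies to $(x,p)$ the cotangent lift of $\varphi_k^\tau$, where $\varphi_k$ is the flow of $b_k$ and $\tau=\theta'(\langle p,b_k\rangle/\eps_k)\in[0,1]$.

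Let $(x^k,p^k)$ be the state at the beginning of stage $k$. If $x^k\notin V_k$ for some $k\ge2$, no later stage moves the state. Otherwise Lemma \ref{rect}(b) gives $|p^{k+1}|\le(1+\eta_k)|p^k|$. Then $p^k$ is bounded, and again no stage of large index moves the state. The same is clear when we go backwards from $r=1$. So $p$ is bounded on bounded time intervals. On such intervals $|\dot\rho|\le C(1+|\rho|)$, and then $\dot U$ is bounded too. This proves (H3).

\emph{The exceptional set.} Let $2<t<5$. A characteristic issuing from the origin has by time $t$ crossed all the stages exactly once, and only finitely many have moved it. So its planar position lies in $\bigcup_kD_k$. Hence $m_{0,0}(\cdot,t)=\infty$ on $K\times\T$.

On the other hand, every point of $D_k\times\{1\}$ is reached at time $1$ by a curve with $r=s$ and $\dot x=\sum_{i<k}\tau_i\chi_i(s)b_i(x)$, where $\tau_i\in[0,1]$. Since $\tau s-\theta(s)\le2$ for $\tau\in[0,1]$, its action is at most $2\sum_i\eps_i<\infty$. By lower semicontinuity, $h_{0,0}(\cdot,1)$ is finite on $K\times\{1\}$. Afterwards, the curves with $\dot x=0$ and $|\dot r-1|\le\omega(r)$ have $L\le0$. At time $t$, their $r$-coordinates fill an interval $I_t$ of positive length. So $h_{0,0}(\cdot,t)$ is finite on $K\times I_t$, a set of positive measure. This proves part IV and completes the proof of Theorem \ref{sharp}.

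\end{document}
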